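\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{qu}{Question}

\begin{document}

\title[The parabola is of strong Khintchine type]
{A short proof that the parabola is of strong Khintchine type for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang used Burgess's bound to prove the convergence case of Khintchine's theorem on the parabola without monotonicity. We give a short proof that uses no multiplicative characters: it is enough to discard the largest prime factor of the denominator. We also derive his Jarn\'ik type refinement from the P\'olya--Vinogradov inequality, and extend it from $s>11/13$ to the optimal range $s>2/3$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $\mathcal P:=\{(x,x^2):x\in[0,1]\}$, and write $\|x\|$ for the distance from $x$ to $\mathbb Z$. Given any function $\psi:\mathbb N\to[0,\infty)$, put
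$$
\mathscr S_2(\psi):=\{(x,y)\in\mathbb R^2:\max(\|qx\|,\|qy\|)<\psi(q)\text{ for infinitely many }q\in\mathbb N\}.
$$
A planar curve is of \emph{strong Khintchine type for convergence} if it meets $\mathscr S_2(\psi)$ in a set of arc length zero whenever $\sum\psi(q)^2<\infty$. For decreasing $\psi$, this conclusion is due to Bernik \cite{Ber} for the parabola and to Vaughan and Velani \cite{VV} for all non-degenerate planar curves. Simmons \cite{Si} asked whether monotonicity is needed, and Huang \cite[Theorem 1]{Hu} settled the case of the parabola. Our main purpose is to give a simpler proof of his theorem.

\begin{thm}[Huang]\label{t1}
If $\sum_{q}\psi(q)^2<\infty$, then $\mathscr S_2(\psi)\cap\mathcal P$ has arc length zero.
\end{thm}

Huang \cite[Theorem 2]{Hu} also proved a version for the Hausdorff measures $\mathcal H^s$ with $\frac{11}{13}<s\le1$. He observed that a conjectural character sum estimate would extend it to $s>\frac23$. We obtain that range unconditionally, and show in \S\ref{s6} that it cannot be enlarged.

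\begin{thm}\label{t2}
If $\frac23<s\le1$ and $\sum_q\psi(q)^{1+s}q^{1-s}<\infty$, then $\mathcal H^s(\mathscr S_2(\psi)\cap\mathcal P)=0$.
\end{thm}

The argument of \cite{Hu} evaluates quadratic Gauss sums exactly and then applies Burgess's bound \cite{Bu} to composite moduli, so it rests on Weil's estimates for complete character sums. The quantitative version of Gravgaard and Kristensen \cite{GK} follows the same route, and we know of no other proof of Theorem \ref{t1}. Huang and Li \cite{HL} count rational points near $\mathcal P$ without Burgess's bound, but their estimates lose unbounded factors, which the theorems above do not allow.

Let $\rho_q(n)$ be the number of residues $a$ modulo $q$ with $a^2\equiv n\pmod q$. The rational points with denominator $q$ near $\mathcal P$ are counted by
$$
B(q,N):=\sum_{|n|\le N}\rho_q(n)\qquad(q\in\mathbb N,\ N\ge1).
$$
For Theorem \ref{t1} we need a bound $B(q,N)\ll N+E(q)$ with $\sum E(q)^2/q^2<\infty$. Square root cancellation gives $E(q)=\tau(q)\sqrt q$, where $\tau$ is the divisor function, and this narrowly fails. However, a prime that divides $q$ exactly once can be removed from the modulus at the cost of a factor $2$. Removing a single prime is enough.

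\begin{thm}\label{t3}
Put $q^\flat:=q/p$ if $q>1$ and the largest prime factor $p$ of $q$ satisfies $p^2\nmid q$. Put $q^\flat:=q$ otherwise. Then, with an absolute implied constant,
$$
B(q,N)\ll N+\tau(q)\sqrt{q^\flat}.
$$
\end{thm}

For $s<1$ we need to save a power of $q$, but only on average. This averaging does not require $\psi$ to be monotonic, because the error term below is independent of $N$.

\begin{thm}\label{t4}
For each $\varepsilon>0$ there is a function $E:\mathbb N\to[1,\infty)$ such that
$$
B(q,N)\ll N+E(q),\qquad E(q)\ll q^{\frac12+\varepsilon},\qquad \sum_{q\le Q}E(q)\ll Q^{1+\varepsilon},
$$
with implied constants depending on $\varepsilon$ alone.
\end{thm}

The complete proof of Theorem \ref{t1} is in \S\S\ref{s2}--\ref{s3}, and the only estimate it quotes is Mertens's $\sum_{p\le x}1/p=\log\log x+O(1)$. Theorem \ref{t2} is proved in \S\S\ref{s4}--\ref{s5}. There we also use quadratic reciprocity, the divisor bound $\tau(q)\ll_\varepsilon q^\varepsilon$, and the P\'olya--Vinogradov inequality \cite[Theorem 9.18]{MV}: for every non-principal character $\chi$ modulo $m$ and every $X\ge1$,
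\begin{equation}\label{PV}
\sum_{1\le n\le X}\chi(n)\ll\sqrt m\log m.
\end{equation}

\section{The proof of Theorem \ref{t3}}\label{s2}

We begin with the square root bound. It is standard (compare \cite[Theorem 2]{HL}), and the Fej\'er kernel is used as in \cite{Hu}. Write $e(x)=e^{2\pi ix}$.

\begin{lem}\label{l1}
For all $m\in\mathbb N$ and $N\ge1$ we have $B(m,N)\ll N+\tau(m)\sqrt m$.
\end{lem}

\begin{proof}
Trivially $B(m,N)\le 2N+m$, so we may assume that $N<m/2$. Put $J=\lfloor m/(2N)\rfloor$. Each residue $a$ is then counted at most once, and only if $\|a^2/m\|\le1/(2J)$. The non-negative function
$$
\sum_{|j|<J}\frac{J-|j|}{J^2}e(jx)=\Big(\frac{\sin\pi Jx}{J\sin\pi x}\Big)^2
$$
is at least $4/\pi^2$ when $\|x\|\le1/(2J)$. Summing it over the points $x=a^2/m$ gives
$$
B(m,N)\ll\frac mJ+\frac1J\sum_{j=1}^J|G_j|,\qquad G_j:=\sum_{a\bmod m}e(ja^2/m).
$$
Here $m/J\le4N$, and
$$
|G_j|^2=\sum_{h\bmod m}e(jh^2/m)\sum_{a\bmod m}e(2jha/m)\le m\gcd(2j,m).
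$$
Hence $|G_j|\le\sqrt{2m}\,\gcd(j,m)$. The lemma follows, since
$\sum_{j\le J}\gcd(j,m)\le\sum_{d\mid m}d\lfloor J/d\rfloor\le J\tau(m)$.
\end{proof}

If $q^\flat=q/p$, then $p\nmid q^\flat$, and the Chinese remainder theorem gives
$$
\rho_q(n)=\rho_p(n)\rho_{q^\flat}(n)\le2\rho_{q^\flat}(n).
$$
So $B(q,N)\le2B(q^\flat,N)$ for every $q$. Lemma \ref{l1} with $m=q^\flat$ now proves Theorem \ref{t3}. \qed

\section{The proof of Theorem \ref{t1}}\label{s3}

We use the usual covering argument, as in \cite[\S3]{Hu}. We state it for general $s$, so that it also serves for Theorem \ref{t2}.

\begin{lem}\label{l2}
Let $0<s\le1$, and let $E:\mathbb N\to[1,\infty)$ satisfy $B(q,N)\ll N+E(q)$ uniformly in $q$ and $N$. If $\sum_qE(q)^{1+s}q^{-2s}$ and $\sum_q\psi(q)^{1+s}q^{1-s}$ both converge, then $\mathcal H^s(\mathscr S_2(\psi)\cap\mathcal P)=0$.
\end{lem}

\begin{proof}
Put $N_q=\max(q\psi(q),E(q))$. The hypotheses give
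\begin{equation}\label{cover}
\sum_qN_q\,(N_q/q^2)^s<\infty.
\end{equation}
Suppose that $x\in[0,1]$ and $\|qx\|,\|qx^2\|<\psi(q)$. Let $a,b$ be integers nearest to $qx,qx^2$. Then $0\le a\le q$, $|x-a/q|\le N_q/q^2$, and
$$
|a^2-bq|=|(a-qx)(a+qx)+q(qx^2-b)|\le3N_q.
$$
For a given $q$, these points $(x,x^2)$ therefore lie in at most $2B(q,3N_q)\ll N_q$ arcs of length $O(N_q/q^2)$. For every $Q$, the arcs with $q\ge Q$ cover $\mathscr S_2(\psi)\cap\mathcal P$. By \eqref{cover}, the sum of the $s$th powers of their lengths tends to zero as $Q\to\infty$.
\end{proof}

Take $s=1$ and $E(q)=\tau(q)\sqrt{q^\flat}$. By Theorem \ref{t3} and Lemma \ref{l2}, it remains to show that $\sum\tau(q)^2q^\flat/q^2$ converges.

Let $p$ be the largest prime factor of $q>1$. Write $q=pk$ if $p^2\nmid q$, and $q=p^2k$ otherwise. In both cases $q^\flat/q^2=1/(p^2k)$ and $\tau(q)\le3\tau(k)$, and no prime factor of $k$ exceeds $p$. With $p$ and $\ell$ running over primes, Mertens's estimate gives
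$$
\sum_{q>1}\frac{\tau(q)^2q^\flat}{q^2}
\le18\sum_p\frac1{p^2}\prod_{\ell\le p}\Big(1+\frac4\ell+\frac9{\ell^2}+\cdots\Big)
\ll\sum_p\frac{(\log p)^4}{p^2}<\infty.
$$
This proves Theorem \ref{t1}. \qed

\section{The proof of Theorem \ref{t4}}\label{s4}

Fix $0<\varepsilon\le\frac14$. In this section $l$ denotes an odd positive integer, and $M$ one of the numbers $1,2,4,8,\dots$. Consider the sums of Jacobi symbols
$$
S_l(M):=\sum_{n=1}^M\legendre nl,
$$
where $\legendre n1=1$ for every integer $n$. If $l$ is a square, put $L(l):=1$. Otherwise let $L(l)$ be the largest $M$ with $|S_l(M)|\ge M^{1-\varepsilon}$. This exists because $S_l(1)=1$ and $S_l$ is bounded. For non-square $l$ and all $M$ we then have
\begin{equation}\label{threshold}
|S_l(M)|\le M^{1-\varepsilon}+L(l).
\end{equation}

\begin{lem}\label{l3}
We have $L(l)\ll l^{\frac12+\varepsilon}$ and $\sum_{l\le Q}L(l)\ll Q^{1+5\varepsilon}$.
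\end{lem}

\begin{proof}
The first bound follows from \eqref{PV}, since $(\frac12+\varepsilon)(1-\varepsilon)>\frac12$. For the second we use a classical mean square computation (see \cite{Ju} for a stronger estimate):
$$
\sum_{l\le Q}S_l(M)^2=\sum_{m,n\le M}\ \sum_{l\le Q}\legendre{mn}l\ll M^{1+\varepsilon}(Q+M^2).
$$
Indeed, at most $\sum_{k\le M}\tau(k^2)\ll M^{1+\varepsilon}$ pairs $(m,n)$ have $mn$ a square, and each contributes at most $Q$. For any other pair, quadratic reciprocity shows that $l\mapsto\legendre{mn}l$, extended by zero to even integers, is a non-principal character modulo $4mn$. Such a pair contributes $O(M^{1+\varepsilon})$ by \eqref{PV}.

If $L(l)=M$, then $S_l(M)^2\ge M^{2-2\varepsilon}$. Hence the $l$ with $L(l)=M$ contribute $O(M^{3\varepsilon}(Q+M^2))$ to $\sum_{l\le Q}L(l)$. Now sum over the powers of two $M\ll Q^{\frac12+\varepsilon}$.
\end{proof}

Next we expand the number of square roots in Jacobi symbols, in the classical way. Write $q=r^2t$ with $t$ squarefree. Sort the solutions of $a^2\equiv n\pmod q$ according to $f=\gcd(a,r)$, and put $g=r/f$. Then $a=fa'$ and $n=f^2n'$, where
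\begin{equation}\label{reduced}
a'^2\equiv n'\pmod{g^2t},\qquad\gcd(a',g)=1.
\end{equation}
Each residue $a'$ modulo $g^2t$ corresponds to $f$ residues $a$ modulo $q$.

Let $p^k$ exactly divide $g^2t$, with $k\ge1$, and note that $p\mid g$ precisely when $k\ge2$. If $p=2$, then \eqref{reduced} has at most $4$ solutions modulo $p^k$. If $p$ is odd, it has $1+\legendre{n'}p$ solutions modulo $p^k$, unless $k\ge2$ and $p\mid n'$, when it has none. Either way, the number for odd $p$ equals $\legendre{n'}{p^{k-1}}+\legendre{n'}{p^k}$. So \eqref{reduced} has at most $4\sum_{l\in\mathcal L_g}\legendre{n'}l$ solutions modulo $g^2t$, where $\mathcal L_g$ consists of the products formed by choosing $p^{k-1}$ or $p^k$ for each odd $p\mid g^2t$.

This majorant is non-negative, so we may enlarge the range $|n'|\le N/f^2$ to $|n'|\le M_f$, where $M_f$ is the least $M\ge N/f^2$. Thus $M_f\le2N/f^2+1$ and
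\begin{equation}\label{expand}
B(q,N)\le4\sum_{fg=r}\ \sum_{l\in\mathcal L_g}f\sum_{|n|\le M_f}\legendre nl.
\end{equation}
Every pair $(f,l)$ here satisfies $f^2l\mid q$, so there are at most $\tau(q)^2$ pairs.

The only square in $\mathcal L_g$ is the odd part of $g^2$. Among any $g$ consecutive integers, at most $2\varphi(g)$ are coprime to it. The contribution of the squares to \eqref{expand} is therefore
$$
\ll\sum_{fg=r}f\varphi(g)\Big(\frac N{f^2g}+1\Big)\le\frac Nr\sum_{g\mid r}\varphi(g)+r\tau(r)=N+r\tau(r).
$$
By \eqref{threshold}, every other pair contributes
$$
\ll f\big(1+|S_l(M_f)|\big)\ll N^{1-\varepsilon}+fL(l).
$$
Also $\tau(q)^2N^{1-\varepsilon}\le N+\tau(q)^{2/\varepsilon}$, as one sees by comparing $N^\varepsilon$ with $\tau(q)^2$. The divisor bound now gives $B(q,N)\ll N+E(q)$, where
$$
E(q):=q^\varepsilon\max_{f^2l\mid q}fL(l)\ge q^\varepsilon r.
$$
By Lemma \ref{l3} we have $E(q)\ll q^{\frac12+2\varepsilon}$. Writing $q=f^2lk$, we also have
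$$
\sum_{q\le Q}E(q)\le Q^\varepsilon\sum_{f,k\ge1}f\sum_{l\le Q/(f^2k)}L(l)
\ll Q^{1+6\varepsilon}\sum_{f,k\ge1}\frac1{f^{1+10\varepsilon}k^{1+5\varepsilon}}\ll Q^{1+6\varepsilon}.
$$
Replacing $\varepsilon$ by $\varepsilon/6$ proves Theorem \ref{t4}. \qed

\section{The proof of Theorem \ref{t2}}\label{s5}

Since $s>\frac23$, we can choose $\varepsilon>0$ with $1-\frac{3s}2+2\varepsilon<0$. The function $E$ of Theorem \ref{t4} satisfies
$$
\sum_{Q\le q<2Q}E(q)^{1+s}q^{-2s}\ll Q^{s(\frac12+\varepsilon)-2s}\sum_{q<2Q}E(q)\ll Q^{1-\frac{3s}2+2\varepsilon}.
$$
Summing over $Q=1,2,4,\dots$ shows that $\sum E(q)^{1+s}q^{-2s}$ converges, and Lemma \ref{l2} applies. \qed

\section{Further comments and questions}\label{s6}

In \cite[\S5]{Hu}, the exponent $\frac23$ appears as a limit of the method. In fact the statement of Theorem \ref{t2} is false for every $0<s\le\frac23$. For integers $v\ge2$ put
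$$
\theta(v)=(v^2\log v)^{-1/s},\qquad\psi(v^2)=2v^2\theta(v),
$$
and let $\psi$ vanish elsewhere. Then
$$
\sum_q\psi(q)^{1+s}q^{1-s}=2^{1+s}\sum_{v\ge2}v^{2-2/s}(\log v)^{-1-1/s}<\infty.
$$
Let $W$ be the set of $x\in[0,1]$ such that $|x-u/v|<\theta(v)$ for infinitely many pairs of integers $0\le u\le v$. For such a pair $|x^2-u^2/v^2|<2\theta(v)$, so $(x,x^2)\in\mathscr S_2(\psi)$ for all $x\in W$. Jarn\'ik's theorem \cite{Ja} gives $\mathcal H^s(W)=\infty$ whenever $0<s<1$, $v^2\theta(v)^s$ is decreasing and $\sum v\theta(v)^s=\infty$. These conditions hold here. Projection does not increase Hausdorff measure, so $\mathcal H^s(\mathscr S_2(\psi)\cap\mathcal P)=\infty$.

This example is supported on the squares, which suggests the following question.

\begin{qu}
Does Theorem \ref{t2} extend to $\frac12<s\le\frac23$ when $\psi$ is supported on the squarefree integers?
\end{qu}

Theorems \ref{t3} and \ref{t4} bypass Huang's counting estimate \cite[Theorem 4]{Hu} and do not reprove it. His estimate goes below the square root bound by a power of $q$ for each individual $q$ without a large square factor, which is more than Theorems \ref{t1} and \ref{t2} require. Like his proof, ours depends on quadratic congruences, and so says nothing about his question on the parabolas $y=\alpha x^2$ with $\alpha$ irrational.

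\end{document}
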